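\documentclass[a4paper,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{Which charged black holes can light rays distinguish in nonlinear electrodynamics?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electric and a magnetic black hole with the same metric are known to bend
light identically if their electromagnetic Lagrangians depend on one field
invariant. We find all degeneracies of this kind among static, spherically
symmetric black holes, allowing for both invariants and for dyonic charges, and
without assuming that the metric or the theory is known. For theories with a
convergent weak-field expansion, the deflection angle of one polarization fixes
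the space-time metric. Two black holes then deflect both polarizations
identically if and only if they have the same mass and are related by
electric-magnetic duality, up to terms of the energy density that vanish to third
order on the solution. It follows that light fixes the charge in a given theory
up to finitely many possibilities, unless the theory is self-dual. In
one-invariant theories it fixes the magnitudes of both charges and the Lagrangian
up to a single exchange, unless the metric is Reissner-Nordstr\"om. We also give
an explicit inversion that uses two black holes of different mass and needs no
analyticity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intr}

Nonlinear electrodynamics was introduced to remove the infinite self-energy of a
point charge~\cite{BI}, and it reappeared soon afterwards as the effective
description of vacuum polarization~\cite{HE}. Coupled to general relativity, it
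gives a large variety of electric, magnetic and dyonic black holes, some of them
free of curvature singularities~\cite{ABG,Bronnikov01,Bronnikov17,RT}. Very
different Lagrangians and charges can support the same metric, so it is natural
to ask how much of the source can be identified from outside.

Light is a promising probe, because in these theories it responds to the
electromagnetic background as well as to gravity. Each of the two polarizations
follows the null geodesics of its own effective
metric~\cite{Boillat,BB,Novello,Obukhov}, and the resulting light rings, shadows
and lensing have been computed in many models~\cite{dePaula23,dePaula26}.
Nevertheless, Toshmatov, Ahmedov and Malafarina~\cite{TAM} showed that, for
Lagrangians of the single invariant $F=F_{\mu\nu}F^{\mu\nu}$, a purely electric
and a purely magnetic black hole with the same metric have the same light rays.
The two solutions belong in general to different theories, which are related by
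the so-called FP duality~\cite{SGP,Bronnikov01,NY}.

Several recent works go beyond this setting. Russo and Townsend~\cite{RT} showed
that duality symmetries of a theory are inherited by its black hole metrics.
Memari and Sakall{\i}~\cite{MS} found that an exchange of the two charges alters
the Euler-Heisenberg metric only at order $r^{-10}$, and left photon propagation
in the effective metrics for later study. The work closest to ours is that of
Guzm\'an~\cite{Guzman}. It expresses the two speeds of light as the eigenvalues
of a symmetric matrix pencil and reconstructs them from the Hawking temperature.
It shows that, once the energy density and its gradient are fixed along a
solution, the speeds determine the Hessian. It also recovers one constitutive
function from return times of light in a Reissner-Nordstr\"om--anti-de Sitter
geometry, with the metric and the charge calibration given in advance.

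In this paper we take the deflection of light as the only information, so that
the metric, the charges and the Lagrangian are all unknown. We show that, under
hypotheses stated below, duality is the only reason why two black holes can look
the same. This contains the result of Ref.~\cite{TAM}, extends it to dyons and to
both invariants, and supplies its converse. We then decide when light does reveal
the type of the charge. Section~\ref{sec-basic} collects the field equations. In
Sec.~\ref{sec-eff} we classify the black holes that share their space-time and
effective metrics, and in Sec.~\ref{sec-lens} we show that these metrics can be
recovered from the deflection angles. Section~\ref{sec-charge} applies the
results to the charge, and Sec.~\ref{sec-disc} discusses their scope. We use the
signature $(-,+,+,+)$ and Gaussian units with $G=c=1$.

\section{Basic equations}\label{sec-basic}

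We consider the action
\begin{equation}
\mathcal I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\left[R+4L(S,P)\right],
\end{equation}
where $S=(\bm E^2-\bm B^2)/2$ and $P=\bm E\cdot\bm B$ in an orthonormal frame.
Maxwell theory is $L=S$, and the one-invariant theories of Ref.~\cite{TAM} are
$L=L(S)$, with $F=-4S$. The constitutive relations are
\begin{equation}\label{const}
\bm D=L_S\bm E+L_P\bm B,\qquad \bm H=L_S\bm B-L_P\bm E .
\end{equation}
We arrange the fields in two doublets, $\bm X=(\bm D,\bm B)^T$ and
$\bm Y=(\bm E,\bm H)^T$. Then Eq.~\eqref{const} reads $\bm Y=\A\bm X$, with
\begin{equation}\label{Amat}
\A=\frac1{L_S}\begin{pmatrix}1&-L_P\\-L_P&L_S^2+L_P^2\end{pmatrix},
\qquad \det\A=1 .
\end{equation}

\subsection{Charged solution}

In spherical symmetry all fields are radial, and the doublets reduce to vectors
$X=(D,B)^T$ and $Y=(E,H)^T$ in a plane. We assume throughout that $L$ is smooth
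at the nonzero fields considered, that $L_S>0$, and that we work on one branch
with $\partial D/\partial E\neq0$. The energy density is $h/4\pi$, where
\begin{equation}\label{hdef}
h(X)=ED-L,\qquad \nabla h=Y=\A X .
\end{equation}
Every nonzero pair $(S,P)$ is realized by parallel fields, so $h$ specifies the
theory. The Hessian matrix of $h$ will be denoted by $\K$.

The static solution with charge vector $Q=(Q_e,Q_m)^T\neq0$ has $X=Q/r^2$ and
(see, e.g., Ref.~\cite{RT})
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\label{metric}\\
f=1-\frac{2m(r)}{r},\qquad m'=r^2h(Q/r^2).\label{mass}
\end{gather}
We take it to be asymptotically flat, with mass $M=m(\infty)$. Quantities that
belong to a second black hole, possibly of a different theory, carry a tilde.

\subsection{Weak-field expansion}\label{sec-weak}

We say that a theory has a \emph{weak-field expansion} if $h$ is real analytic on
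its domain, a star-shaped neighborhood of $X=0$ with the origin possibly removed,
and if
\begin{equation}\label{weak}
h(\sigma X)=\sigma^2\,\mathcal G(\sigma^2,X),\qquad \sigma>0 .
\end{equation}
Here $\mathcal G(s,X)$ is required to be analytic also at $s=0$ for every
$X\neq0$, and $\mathcal G(0,X)$ to have a positive definite Hessian. Since
$\mathcal G(0,X)$ is homogeneous of degree two, it is then positive.

If $L$ is analytic, including at $S=P=0$, and $L=S+O(S^2+P^2)$, we say that the
theory has a \emph{Maxwell limit}. The implicit function theorem then shows that
$h=|X|^2/2+\dots$ is analytic and even, so Eq.~\eqref{weak} holds. Born-Infeld
theory and the quadratic Euler-Heisenberg model are of this kind. The ModMax
theory~\cite{ModMax} has a weak-field expansion but no Maxwell limit. These
hypotheses are used only where they are mentioned.

\section{Effective metrics}\label{sec-eff}

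\subsection{General case}

We first rederive the speeds of light in the form given in Ref.~\cite{Guzman}.
For high-frequency waves in a local orthonormal frame the field equations are
\begin{equation}
\partial_t\,\delta\bm X=\J\,\nabla\times\delta\bm Y,\qquad
\J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Let the first axis be radial, let the wave vector be $(k_1,k_2,0)$, and let the
doublets $\xi_i$ be the components of $\delta\bm X$. A radial perturbation keeps
the fields parallel, so $\delta Y_1=\K\xi_1$. A transverse one leaves $S$ and $P$
unchanged at first order, so $\delta Y_{2,3}=\A\xi_{2,3}$. Hence
\begin{gather}
\omega\xi_1=-k_2\J\A\xi_3,\qquad \omega\xi_2=k_1\J\A\xi_3,\nonumber\\
\omega\xi_3=k_2\J\K\xi_1-k_1\J\A\xi_2 .
\end{gather}
Because $\det\A=1$, we have $\J\A\J=-\A^{-1}$. The doublet $\eta=\J\A\xi_3$
therefore satisfies
\begin{equation}
(\omega^2-k_1^2)\,\eta=k_2^2\,\A^{-1}\K\,\eta .
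\end{equation}
The eigenvalues $\lambda_\pm$ of $\A^{-1}\K$ are real, since $\A$ is positive
definite and $\K$ is symmetric. We assume that they are positive, so that both
polarizations propagate. Up to conformal factors the effective metrics are
\begin{equation}\label{eff}
ds^2_\pm=-f\,dt^2+\frac{dr^2}{f}+\frac{r^2}{\lambda_\pm}\,d\Omega^2 .
\end{equation}

To see what $\lambda_\pm$ reveal about the theory, choose a constant vector $Z$
with $\det(Q,Z)=\pm1$ and expand
\begin{equation}\label{jet}
h(\sigma Q+\tau Z)=h_0(\sigma)+\tau h_1(\sigma)+\tfrac12\tau^2h_2(\sigma)+O(\tau^3).
\end{equation}
The solution lies on the ray $\tau=0$, with $\sigma=r^{-2}$. By
Eq.~\eqref{mass}, $h_0=m'/r^2$ is fixed by the metric alone. We denote
$d/d\sigma$ by a dot and set
\begin{equation}
\kappa=\dot h_0/\sigma,\qquad u=h_1/\dot h_0 .
\end{equation}
In the basis $(Q,Z)$ the quadratic forms $\K$ and $\A$ are
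\begin{equation}
\K=\begin{pmatrix}\ddot h_0&\dot h_1\\ \dot h_1&h_2\end{pmatrix},\qquad
\A=\begin{pmatrix}\kappa&\kappa u\\ \kappa u&\kappa u^2+1/\kappa\end{pmatrix}.
\end{equation}
Indeed, the first column of $\A$ follows from Eq.~\eqref{hdef}, and the rest from
symmetry and $\det\A=1$. In particular $\kappa>0$. The vectors
$\kappa^{-1/2}(1,0)$ and $\kappa^{1/2}(-u,1)$ are orthonormal with respect to
$\A$. Evaluating $\K$ on them, we find that $\lambda_\pm$ are the eigenvalues of
\begin{equation}\label{normal}
\begin{pmatrix}a&\beta\\ \beta&\gamma\end{pmatrix},\qquad
\begin{aligned}
a&=\ddot h_0/\kappa,\qquad \beta=\dot h_0\,\dot u,\\
\gamma&=\kappa\,(h_2-2u\dot h_1+u^2\ddot h_0).
\end{aligned}
\end{equation}
The first entry depends only on the metric,
\begin{equation}\label{a}
a=\frac{r\,(m''-rm''')}{2\,(rm''-2m')} .
\end{equation}
The trace and the determinant then give the other two,
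\begin{equation}\label{inv}
\gamma=\lambda_++\lambda_--a,\qquad \beta^2=(\lambda_+-a)(a-\lambda_-).
\end{equation}
Thus $a$ lies between the eigenvalues, which is the Rayleigh bound of
Ref.~\cite{Guzman}.

\subsection{Electric and magnetic cases}

Let $L$ be even in $P$ and let one of the charges vanish. With $Z$ orthogonal to
$Q$ we have $h_1=\beta=0$, so the eigenvalues are $a$ and $\gamma$. In terms of
$\mu_1=2SL_{SS}/L_S$ and $\mu_2=2SL_{PP}/L_S$, Eqs.~\eqref{hdef}
and~\eqref{normal} give
\begin{align}
\text{electric:}\quad&a=(1+\mu_1)^{-1},&\gamma&=1-\mu_2,\label{pure-e}\\
\text{magnetic:}\quad&a=1+\mu_1,&\gamma&=(1-\mu_2)^{-1}.\label{pure-m}
\end{align}
For $L=L(S)$ the eigenvalues are $a$ and $1$ in both cases, and $a$ is given by
Eq.~\eqref{a}. This is the result of Ref.~\cite{TAM}, whose common effective
potential is proportional to $fa/r^2$.

\subsection{Black holes with the same metrics}\label{sec-same}

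Suppose now that two arbitrary black holes have the same $f$ and the same pair
$\lambda_\pm$ on an interval of $r$. They share $h_0$, $\kappa$ and $a$, and by
Eq.~\eqref{inv} they also share $\gamma$ and $\beta^2$. Assume that $\beta$
either vanishes identically or has only zeros of finite order, as it does in any
analytic theory. In the second case $\tilde\beta$ has zeros of the same orders,
and $\tilde\beta/\beta$ extends continuously through them. In both cases,
therefore, $\tilde\beta=\pm\beta$ with one sign on the whole interval.

We now use the freedom in $\tilde Z$. Reversing it reverses $\tilde\beta$, so we
can arrange that $\tilde\beta=\beta$. By Eq.~\eqref{normal}, $\tilde u=u+c$ for
some constant $c$. Replacing $\tilde Z$ by $\tilde Z-c\tilde Q$ changes
$\tilde h_1$ into $\tilde h_1-c\dot h_0$ and removes this constant. Now
$\tilde h_1=h_1$, and $\tilde\gamma=\gamma$ gives $\tilde h_2=h_2$. The linear
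map $\Lambda$ that sends $(Q,Z)$ to $(\tilde Q,\tilde Z)$ therefore satisfies
\begin{equation}\label{dual}
\begin{gathered}
\det\Lambda=\pm1,\qquad\tilde Q=\Lambda Q,\\
\tilde h(\Lambda X)=h(X)+O(\tau^3).
\end{gathered}
\end{equation}
The last relation means that the two sides have the same value, gradient and
Hessian at the points $X=Q/r^2$.

Conversely, let Eq.~\eqref{dual} hold. In the bases $(Q,Z)$ and
$(\Lambda Q,\Lambda Z)$ the two theories have the same $h_0$, $h_1$ and $h_2$,
and hence the same $m'$ and $\lambda_\pm$. We have proved the following.

\result{1}{On an interval where $\beta$ vanishes identically or has only zeros of
finite order, two black holes have the same space-time metric and the same
effective metrics if and only if their mass functions agree at one radius and
Eq.~\eqref{dual} holds for a constant matrix $\Lambda$.}

The map $X\to\Lambda X$ is an $SL(2,\mathbb R)$ duality
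transformation~\cite{GZ,GR}, possibly combined with parity. The FP duality is the
special case that exchanges $D$ and $B$. If both theories have a Maxwell limit,
comparing the Hessians as $r\to\infty$ gives $\Lambda^T\Lambda=1$, so $\Lambda$
is a rotation or a reflection.

\section{Light rings and gravitational lensing}\label{sec-lens}

Result 1 compares metrics point by point, whereas a distant observer only sees
how rays are scattered. Consider one polarization, described by a smooth
eigenvalue $\lambda(r)$. In the equatorial plane of Eq.~\eqref{eff} the impact
parameter $b=r^2(d\phi/dt)/(\lambda f)$ is conserved. With
\begin{equation}\label{vy}
x=\frac1r,\qquad v=x\sqrt{f\lambda},\qquad y=\int_0^x\lambda\,dx,
\end{equation}
the null condition becomes
\begin{equation}
\frac{d\phi}{dy}=\pm\frac{b}{\sqrt{1-b^2v^2}} .
\end{equation}
The light rings are the critical points of $v$, and a ray turns at $v=1/b$. We
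work in the region outside the outermost light ring, where $dv/dx>0$. A ray that
turns there is deflected by the angle $\Theta-\pi$, where
\begin{equation}\label{Theta}
\Theta(b)=2\int_0^{1/b}\frac{b\,w(v)\,dv}{\sqrt{1-b^2v^2}},\qquad
w=\frac{dy}{dv}.
\end{equation}
This is an Abel equation, familiar from inverse scattering~\cite{Firsov} and from
lensing~\cite{GD}. Its solution is
\begin{equation}\label{abel}
y(v)=\frac1\pi\int_0^v\frac{\Theta(1/p)\,p\,dp}{\sqrt{v^2-p^2}} .
\end{equation}
The deflection angle thus carries exactly the information in the curve $y(v)$.
This is one function, while $f$ and $\lambda$ are two. We shall separate them in
two different ways.

We call two black holes \emph{indistinguishable} if their unordered pairs of
functions $\Theta_\pm(b)$ coincide for all sufficiently large $b$.

\subsection{Case of one black hole}\label{sec-one}

Let the theory have a weak-field expansion. By Eq.~\eqref{weak}, $h_0/\sigma^2$,
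$h_1/\sigma$ and $h_2$ are analytic in $s=\sigma^2=x^4$ near $s=0$. Since
$\kappa(0)=2\mathcal G(0,Q)>0$, the same is true of $u$, $a$,
$\beta=2s\kappa\,du/ds$ and $\gamma$. The discriminant $(a-\gamma)^2+4\beta^2$ is
a sum of squares. It is therefore either identically zero or an even power of $s$
times a positive analytic function, and it has an analytic square root. Hence
both eigenvalues are analytic in $s$. Integrating Eq.~\eqref{mass} as well, we
obtain the convergent series
\begin{equation}\label{series}
f=1-2Mx+\sum_{k\ge1}f_kx^{4k-2},\quad
\lambda=\sum_{k\ge0}\lambda_kx^{4k},
\end{equation}
with $\lambda_0>0$. The essential point is that no positive power of $x$ occurs
in both series.

The function $w$ is analytic at $v=0$. Substituting $v=b^{-1}\sin\chi$ in
Eq.~\eqref{Theta} shows that a term $w_nv^n$ contributes $I_nw_nb^{-n}$ to
$\Theta$, where
\begin{equation}
I_n=2\int_0^{\pi/2}\sin^n\!\chi\,d\chi>0 .
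\end{equation}
In particular $\Theta(\infty)=\pi\sqrt{\lambda_0}$, which fixes $\lambda_0$.

Take two black holes with the same $\lambda_0$, and let $n\geq1$ be the lowest
order at which their series~\eqref{series} differ:
\begin{equation}
\tilde f-f=\varphi\,x^n+\dots,\qquad
\tilde\lambda-\lambda=\lambda_0\,\ell\,x^n+\dots,
\end{equation}
with $(\varphi,\ell)\neq(0,0)$. At equal $x$, Eq.~\eqref{vy} gives, to leading
order,
\begin{equation}
\tilde v-v=\frac{\sqrt{\lambda_0}}{2}(\varphi+\ell)\,x^{n+1},\quad
\tilde y-y=\frac{\lambda_0\ell}{n+1}\,x^{n+1}.
\end{equation}
To compare at equal $v$, we subtract $w(0)=\sqrt{\lambda_0}$ times the first
difference from the second, and put $x=v/\sqrt{\lambda_0}$. Differentiating with
respect to $v$ then yields
\begin{equation}\label{key}
\tilde\Theta-\Theta=-\frac{I_n\left[(n+1)\varphi+(n-1)\ell\right]}
{2\lambda_0^{(n-1)/2}\;b^{n}}+O(b^{-n-1}).
\end{equation}
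As a check, comparison with flat space gives the Schwarzschild term $4M/b$, and
comparison of the Reissner-Nordstr\"om and Schwarzschild solutions gives the
known term $-3\pi|Q|^2/4b^2$.

By Eq.~\eqref{series}, $\ell$ can be nonzero only if $n$ is a multiple of four,
and $\varphi$ only if it is not. The bracket in Eq.~\eqref{key} therefore cannot
vanish. So $\tilde\Theta=\Theta$ forces $\tilde f=f$ and $\tilde\lambda=\lambda$
near infinity.

If this holds for both polarizations, then $f$ and the trace and determinant of
$\A^{-1}\K$ agree near infinity. They are analytic in $r$, so they agree wherever
both solutions are defined, and Result 1 applies. The converse follows from
Result 1 and Eq.~\eqref{Theta}. This is our main conclusion.

\result{2}{Among all black holes of all theories with a weak-field expansion, the
deflection angle of one polarization at large $b$ determines the space-time
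metric and the effective metric of that polarization. Two such black holes are
indistinguishable if and only if they have the same mass and satisfy
Eq.~\eqref{dual}.}

Indistinguishable black holes consequently have the same light rings, shadows and
time delays as well.

\subsection{Case of two masses}

Analyticity can be replaced by a second measurement. Consider two black holes of
one smooth theory, with the same charge and with masses $M_1\neq M_2$. We assume
that $v$ increases near $x=0$ and that
\begin{equation}\label{fall}
\lambda=\lambda_0+o(r^{-2}),\qquad\lambda_0>0 .
\end{equation}
This holds, for example, if $L=S+O(S^2+P^2)$ is smooth at the origin, since then
$\lambda=1+O(r^{-4})$.

The function $\lambda(x)$ does not depend on the mass, and so neither does
$y(x)$. Equal values of $y$ on the two curves~\eqref{abel} therefore correspond
to the same radius. Let $v_1(y)$ and $v_2(y)$ be these curves. From
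Eqs.~\eqref{vy} and~\eqref{fall} we have $y=\lambda_0x+o(x^3)$ and
\begin{equation}
\frac{\lambda_0v_i^2}{y^2}=1-\frac{2M_i}{\lambda_0}\,y+o(y),
\end{equation}
which determines $\lambda_0$ and both masses. Moreover,
$v_1^2-v_2^2=2(M_2-M_1)x^3\lambda$ exactly. Since $dy=\lambda\,dx$, it follows
that
\begin{equation}\label{two}
\frac{d(r^2)}{dy}=-\frac{4(M_2-M_1)}{v_1^2-v_2^2} .
\end{equation}
The constant of integration is fixed by $r^2-\lambda_0^2/y^2\to0$ as $y\to0$.
With $r(y)$ known, we obtain
\begin{equation}\label{two2}
\lambda=\frac{dy}{dx},\qquad f_i=\frac{r^2v_i^2}{\lambda}.
\end{equation}

\result{3}{In a smooth theory obeying Eq.~\eqref{fall}, the deflection angles of
one polarization by two black holes of equal charge and different mass determine
both space-time metrics and $\lambda$ outside the outermost light rings. The
inversion is given by Eqs.~\eqref{abel}, \eqref{two} and~\eqref{two2}.}

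If both polarizations are observed, Result 1 again identifies the remaining
ambiguity in this region.

The second black hole is really needed in the smooth class. Start from a dyon
with $\beta\neq0$ on a closed interval $\mathcal J$ of exterior radii; examples
are given in Sec.~\ref{sec-LS}. Let $\tilde f-f$ be smooth, nonzero and supported
inside $\mathcal J$, with $\int(1/\tilde f-1/f)\,dr=0$. Define $\tilde r(r)$ and
$\tilde\lambda_\pm(\tilde r)$ by
\begin{equation}
\frac{d\tilde r}{\tilde f(\tilde r)}=\frac{dr}{f(r)},\qquad
\frac{\tilde f\tilde\lambda_\pm}{\tilde r^2}=\frac{f\lambda_\pm}{r^2},
\end{equation}
with $\tilde r=r$ outside $\mathcal J$. Because $dy=-v^2dr/f$, both curves $y(v)$
are unchanged, and so are both deflection angles.

It remains to see that these data come from a theory. If $\tilde f-f$ and its
first three derivatives are small, the inequalities $\tilde\kappa>0$ and
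$\tilde\lambda_-<\tilde a<\tilde\lambda_+$ persist on $\mathcal J$. Then
Eq.~\eqref{inv} defines smooth $\tilde\beta$ and $\tilde\gamma$, and
Eq.~\eqref{normal} can be solved for $\tilde h_1$ and $\tilde h_2$. Any smooth
$\tilde h$ with these coefficients has a positive Hessian near the ray. Its
Legendre transform in $D$ is a function of $(E,B)$, and hence of $(S,P)$, since
$B$ has a fixed sign there. It has $L_S=X\cdot\nabla\tilde h/(E^2+B^2)>0$. We
thus obtain a theory, defined near the fields of the solution, whose black hole
has a different metric and the same deflection angles.

\section{Type of the charge}\label{sec-charge}

\subsection{One-invariant case}\label{sec-LS}

We return to the class of Ref.~\cite{TAM}. Let $L(S)$ be unknown, apart from
having a Maxwell limit, and allow both charges. Here
$\A=\mathrm{diag}(1/L_S,L_S)$. With $\bar X=(-D,B)^T$, the variation of $Y=\A X$
is
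\begin{equation}
\K\,\delta X=\A\,\delta X+\frac{\delta L_S}{L_S}\,\A\bar X .
\end{equation}
Since $\K-\A$ is symmetric, it must equal $\mu\,(\A\bar X)(\A\bar X)^T$ for some
scalar $\mu$. We introduce
\begin{equation}
W=DE+BH=\sigma\dot h_0,\qquad \zeta=\frac{E^2-B^2}{E^2+B^2},
\end{equation}
so that $X^T\!\A X=\bar X^T\!\A\bar X=W$ and $\bar X^T\!\A X=-W\zeta$. The
eigenvalues of $\A^{-1}\K$ are $1$ and $\lambda=1+\mu W$, while
$a=X^T\K X/W=1+\mu W\zeta^2$. Hence
\begin{equation}\label{zeta}
1-a=\zeta^2\,(1-\lambda).
\end{equation}
For a pure charge $\zeta^2=1$ and $\lambda=a$. For a dyon Eq.~\eqref{inv} gives
$\beta^2=\zeta^2(1-\zeta^2)(1-\lambda)^2$, which is generically nonzero.

The metric is Reissner-Nordstr\"om exactly when $a\equiv1$. By Eq.~\eqref{zeta}
and analyticity, this requires $\zeta\equiv0$ or $\lambda\equiv1$. The first case
is the known solution with $S=0$ and $|Q_e|=|Q_m|$~\cite{Bronnikov17,RT}. In the
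second case, if $\zeta\not\equiv0$, then $L_{SS}$ vanishes on an interval and the
theory is Maxwell's. We exclude these two cases.

By Result 2, the deflection of the polarization $\lambda$ determines $\lambda$
and the metric, and therefore $a$, $h_0$ and $W$. Equation~\eqref{zeta} then
gives the analytic function $\zeta$ up to an overall sign. In particular,
\begin{equation}\label{ratio}
\left(\frac{Q_e^2-Q_m^2}{Q_e^2+Q_m^2}\right)^2=\lim_{r\to\infty}\frac{1-a}{1-\lambda}.
\end{equation}
For either sign, the identities $DE=W(1+\zeta)/2$ and $BH=W(1-\zeta)/2$ read
\begin{equation}
\frac{Q_e^2}{L_S}=\frac{r^4W(1+\zeta)}{2},\qquad
Q_m^2L_S=\frac{r^4W(1-\zeta)}{2}.
\end{equation}
Their limits at infinity give $Q_e^2$ and $Q_m^2$, after which they give
$L_S(r)$. Finally,
\begin{equation}
S=\frac{W\zeta}{2L_S},\qquad L=\frac{W(1+\zeta)}{2}-h_0 .
\end{equation}
The function $S(r)$ tends to zero without vanishing identically. These equations
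therefore determine $L(S)$ on an interval, and hence everywhere by analyticity.
Reversing the sign of $\zeta$ exchanges $Q_e^2$ with $Q_m^2$ and produces
\begin{equation}\label{FP}
\tilde S=-L_S^2\,S,\qquad \tilde L=L-2SL_S,
\end{equation}
which is the FP duality. It gives $\tilde h(D,B)=h(B,D)$, so both alternatives
do occur.

\result{4}{Within the one-invariant theories with a Maxwell limit, the deflection
of light by a black hole whose metric is not Reissner-Nordstr\"om determines $M$,
$|Q_e|$, $|Q_m|$ and $L(S)$, up to the single exchange $Q_e\leftrightarrow Q_m$
accompanied by Eq.~\eqref{FP}.}

In particular, such a black hole can be recognized as a dyon or as a pure charge
without knowing the theory. If the theory is known and is not Maxwell's, its
electric and magnetic black holes can be told apart unless $L$ is its own FP
dual. Born's Lagrangian $1-\sqrt{1-2S}$ is an example of this exception.

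\subsection{Case of a given theory}

Now fix a two-invariant theory with a weak-field expansion, and suppose that
infinitely many of its black holes are mutually indistinguishable. By Result 2
they have the same mass, so their charges are distinct. They also share the
functions $h_0(\sigma)$ and $\lambda_++\lambda_-$.

The leading term of $h_0$ places all the charges on one level set of
$\mathcal G(0,X)$. This is a closed analytic curve that is transverse to the rays
from the origin. We can parametrize it analytically and periodically as
$Q(\psi)$, with $\det(Q,Q_\psi)=1$. Differentiating this condition gives
\begin{equation}\label{curve}
Q_{\psi\psi}=-\nu(\psi)\,Q
\end{equation}
for some function $\nu$.

For each small $\sigma$, both $h$ and $\mathrm{tr}\,\A^{-1}\K$, evaluated at
$\sigma Q(\psi)$, are analytic periodic functions of $\psi$. Each takes one value
at infinitely many points of a period, so each is constant. We choose $Z=Q_\psi$
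in Eq.~\eqref{jet}. The first two derivatives of $h(\sigma Q(\psi))=h_0(\sigma)$
with respect to $\psi$ give
\begin{equation}
h_1=0,\qquad \sigma^2h_2-\nu\sigma\dot h_0=0 .
\end{equation}
Equation~\eqref{normal} then yields
\begin{equation}
\lambda_++\lambda_-=a+\nu(\psi)\,\kappa^2 .
\end{equation}
The left side, $a$ and $\kappa$ are all independent of $\psi$. Hence $\nu$ is
constant, and it is positive because $\gamma>0$. By Eq.~\eqref{curve}, the curve
is an ellipse centered at the origin.

A constant rescaling of the gauge potential and the addition of a term
$\theta P$ to $L$ act as $(D,B)\to(D/c+\theta cB,\,cB)$. Such a change of
normalization turns the ellipse into a circle. The function $h$ is then
rotationally invariant near the origin, and by analyticity
\begin{equation}
B\,\partial_Dh-D\,\partial_Bh=EB-DH=0
\end{equation}
on its whole domain. By Eq.~\eqref{const}, the scalar
$\bm E\cdot\bm B-\bm D\cdot\bm H$ depends only on $S$ and $P$, so it vanishes for
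nonparallel fields too. This is the condition for invariance under continuous
duality rotations~\cite{GZ,GR}, and we call a theory self-dual if it satisfies it
in some normalization. Conversely, in a self-dual theory Eq.~\eqref{dual} holds
with $\tilde h=h$ for every rotation $\Lambda$.

\result{5}{A theory with a weak-field expansion has infinitely many mutually
indistinguishable black holes if and only if it is self-dual. In every other such
theory, the deflection of light determines the charge vector up to finitely many
possibilities.}

The effective metrics are essential here. Every $h$ that is homogeneous of degree
two has a closed curve of charges with the same Reissner-Nordstr\"om metric,
whether or not it is self-dual.

\subsection{Weak deflection}

Equation~\eqref{key} also gives the order at which the charge becomes visible.
Take a theory with a Maxwell limit, and write $Q=q(\cos\alpha,\sin\alpha)^T$ and
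$\epsilon=q^2/r^4$. Let $L_2(S,P)$ be the quadratic part of $L$. Along the
solution,
\begin{equation}
h=\tfrac12\epsilon-\tfrac14\epsilon^2g(\alpha)+O(\epsilon^3),
\end{equation}
where $g=L_2(\cos2\alpha,\sin2\alpha)$ has the form
$g_0+g_4\cos(4\alpha-\alpha_0)$ with constant $g_0$, $g_4$ and $\alpha_0$. To
first order in $\epsilon$, Eq.~\eqref{normal} gives
\begin{equation}
a=1-2\epsilon g,\quad \beta=-\frac{\epsilon g_\alpha}{2},\quad
\gamma=a-\frac{\epsilon g_{\alpha\alpha}}{4}.
\end{equation}
The eigenvalues $\lambda_\pm=1-2\epsilon\,(g_0\mp|g_4|)$ do not depend on
$\alpha$, in agreement with the known lowest-order refractive indices~\cite{BB}.
The angle first enters through the term $-q^4g(\alpha)/10r^6$ of $f$. For two
black holes with the same $M$ and $q$, both polarizations therefore have
\begin{equation}\label{six}
\tilde\Theta-\Theta=\frac{7\pi q^4}{64\,b^6}\left[g(\tilde\alpha)-g(\alpha)\right]+O(b^{-7}).
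\end{equation}

Since $g(\pi/2)=g(0)$, a purely electric and a purely magnetic black hole agree
through order $b^{-7}$ in every such theory. To find the next term, let
\begin{equation}
L=S+c_1S^2+c_2P^2+c_3S^3+c_4SP^2+\dots
\end{equation}
be even in $P$, with $c_1\neq c_2$. Through the order we need,
\begin{equation}
\begin{aligned}
\mu_1&=2c_1(2S)+(3c_3-2c_1^2)(2S)^2,\\
\mu_2&=2c_2(2S)+(c_4-2c_1c_2)(2S)^2 .
\end{aligned}
\end{equation}
In the magnetic case $2S=-\epsilon$, and in the electric case
$2S=\epsilon-2c_1\epsilon^2+\dots$. Equations~\eqref{pure-e} and~\eqref{pure-m}
then give, at leading order,
\begin{equation}
\begin{aligned}
a_m-a_e&=6\,(c_3-2c_1^2)\,\epsilon^2,\\
\gamma_m-\gamma_e&=2\,(c_4+2c_2^2-4c_1c_2)\,\epsilon^2 .
\end{aligned}
\end{equation}
The two metric functions differ only at order $r^{-10}$ or beyond. With
$I_8=35\pi/128$, Eq.~\eqref{key} gives for the two polarizations
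\begin{equation}\label{eight}
\begin{aligned}
(\Theta_m-\Theta_e)_a&=\frac{735\pi q^4}{128\,b^8}\,(2c_1^2-c_3),\\
(\Theta_m-\Theta_e)_\gamma&=\frac{245\pi q^4}{128\,b^8}\,(4c_1c_2-2c_2^2-c_4),
\end{aligned}
\end{equation}
up to $O(b^{-9})$. Both combinations vanish for the Born-Infeld coefficients
$c_1=c_2=c_3=c_4=1/2$, as self-duality requires.

In the quadratic Euler-Heisenberg model, where $c_2=7c_1/4$ and $c_3=c_4=0$,
neither combination vanishes, and $g_4\neq0$. The orders $b^{-6}$ and $b^{-8}$
are therefore sharp. In this model light distinguishes electric from magnetic
charge two orders earlier than the $r^{-10}$ asymmetry of the metric~\cite{MS}
would suggest.

\section{Discussion}\label{sec-disc}

The reason behind these results can be read from Eq.~\eqref{normal}. Light is
sensitive to three functions along the solution, $h_0$, $h_1$ and $h_2$, and the
metric and the two effective metrics provide three relations among them. Solving
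these relations leaves only one sign and one constant of integration free.
Together with the direction and normalization of the charge, they make up a
duality transformation. The coincidence found in Ref.~\cite{TAM} is the instance
in which this transformation exchanges $D$ and $B$.

We have further shown that the metrics need not be given, because the deflection
angles determine them. One black hole suffices if the theory has a weak-field
expansion, and two of different mass suffice without analyticity. Whether light
reveals the charge then depends on what is known about the theory. If nothing is
known, a duality transformation of the theory can turn the charge in any
direction. If the Lagrangian depends on one invariant, only the exchange of the
two charges and their signs stay hidden, unless the metric is
Reissner-Nordstr\"om. If the theory is given, the ambiguity is finite unless the
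theory is self-dual.

These are uniqueness statements for exact data, in geometric optics, for static
and spherically symmetric solutions. We have not estimated their stability under
measurement errors, and the high orders in Eqs.~\eqref{six} and~\eqref{eight}
indicate that the effects are small. Models in which $\lambda$ approaches its
limit more slowly than in Eq.~\eqref{fall}, as happens for several regular black
holes, are covered by Result 1 but not by Results 2--5. The corresponding
question for rotating black holes is not addressed here.

\end{document}
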